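\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,textwidth=6.18in,textheight=8.8in,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,lmodern,microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{ratner}{Ratner's theorem}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newcommand{\Oa}{\mathcal O}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\Nm}{\mathrm N}\newcommand{\Frob}{\mathrm F}\newcommand{\cyc}{\mathrm{cyc}}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\covol}{covol}\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ann}{Ann}\DeclareMathOperator{\diag}{diag}
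\newcommand{\stage}[1]{\par\smallskip\noindent\emph{#1.}\enspace}
\begin{document}
\title[Stable lattices and integral matrices]{Stable lattices and the count of integral matrices with a given characteristic polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the asymptotic formula of Luo, Song and Zeng for integral matrices with an arbitrary characteristic polynomial \(f\) over a number field, and of their joint limit law. We conjugate every cyclic matrix to the companion matrix of \(f\) and let the lattice vary. The arithmetic then reduces to one recursion that does not involve the height. A single elementary first-moment bound prevents escape of mass, excludes the degenerate measures in Ratner's theorem, and controls the noncyclic matrices.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Why does a large box contain about \(n!\) times as many integral matrices with eigenvalues \(1,\ldots,n\) as nilpotent ones? This ratio is a special case of a theorem of Luo, Song and Zeng \cite{LSZ}, which we prove here in full by a shorter route. A regular nilpotent integral matrix corresponds to a lattice in \(\Q[t]/(t^n)\) that is stable under \(t\). Such a lattice has \(n\) layers of rank one, and \(t\) embeds each layer in the one below it. The covolumes of the layers therefore come in just one of the \(n!\) possible orders. For distinct eigenvalues every order occurs, with the same density.

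\subsection{Heights and separations}
Let \(K\) be a number field of degree \(q\) with ring of integers \(\Oa\). Put \(K_\infty=\prod_{v\mid\infty}K_v\) and \(q_v=[K_v:\R]\). Fix a monic \(f\in\Oa[t]\) of degree \(n\ge1\), and write
\[
 f=\prod_i p_i^{e_i}=\pi_1\cdots\pi_\ell .
\]
Here the \(p_i\) are the distinct monic irreducible factors over \(K\), and the list \(\pi_1,\ldots,\pi_\ell\) contains each \(p_i\) in a run of \(e_i\) consecutive places. A \emph{separation} of \(f\) is a squarefree polynomial \(g=\prod_j\pi_j(t-m_j)\) with \(m_j\in\Z\). We use
\[
 D_r=\binom r2,\qquad D=D_n,\qquad \tau=\log T,\qquad S(T)=T^{qD}\tau^{\ell-1}.
\]
For a norm \(H\) on \(M_n(K_\infty)\), let \(N_f^H(T)\) count the \(X\in M_n(\Oa)\) with characteristic polynomial \(\chi_X=f\) and \(H(X)\le T\). The three norms considered in \cite{LSZ} are
\[
 H_\Box(X)=\max_{v,a,b}|(X_v)_{ab}|,\quad
 H_\Frob(X)=\max_v\|X_v\|_\Frob,\quad
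 H_{\rm eucl}(X)=\Big(\sum_v\|X_v\|_\Frob^2\Big)^{1/2},
\]
where \(\|\cdot\|_\Frob\) is the Frobenius norm.

For a real place \(v\), let \(R_v\) be the matrix equal to \(\diag(-1,1,\ldots,1)\) at \(v\) and to \(1\) at the other places. Call \((K,n)\) \emph{exceptional} if \(n\) is even and the units of \(\Oa\) miss some sign pattern at the real places. In that case a function on \(M_n(K_\infty)\) is \emph{admissible} if it is invariant under conjugation by every \(R_v\). Otherwise every function is admissible. The three norms above are always admissible.

\subsection{The flag statistic and its chamber}
Put \(f_j=\pi_1\cdots\pi_j\), \(r_j=\deg f_j\) and \(Q(r)=qr(n-r)/2\). A matrix with \(\chi_X=f\) is \emph{cyclic} if its minimal polynomial is also \(f\). For such a matrix let \(H_j\) be the Euclidean covolume of \(\Oa^n\cap\ker f_j(X)\) in its real span in \(K_\infty^n\), with \(H_0=1\). Following \cite{LSZ}, define \(x_T(X)\) by
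\begin{equation}\label{xT}
 x_{T,j}=\frac{\log(H_j/H_{j-1})-\ell^{-1}\log H_\ell}{\tau}-Q(r_j)+Q(r_{j-1}).
\end{equation}
It lies in \(\mathcal H=\{x\in\R^\ell:\sum_jx_j=0\}\), which carries the measure \(dx=dx_1\cdots dx_{\ell-1}\) (a unit point mass if \(\ell=1\)). With \(x(I)=\sum_{j\in I}x_j\) and \(b(I)=\sum_{j\in I}\deg\pi_j\), put
\[
 \begin{aligned}
 Z&=\{x\in\mathcal H:x(I)\ge-Q(b(I))\text{ for all }I\subseteq\{1,\ldots,\ell\}\},\\
 \mathcal C&=\{x\in\mathcal H:x_j\le x_{j+1}\text{ whenever }\pi_j=\pi_{j+1}\},\qquad P=Z\cap\mathcal C .
 \end{aligned}
\]
The polytope \(Z\) is a compact neighborhood of \(0\) in \(\mathcal H\). Permuting the coordinates within each run preserves \(Z\) and \(dx\), so
\begin{equation}\label{volP}
 \vol P=\vol Z\Big/\prod_ie_i! .
\end{equation}

\subsection{The two theorems}
Let \(\mathcal K\) be the product of the groups \(O(n)\) at the real places and \(U(n)\) at the complex places, with Haar probability \(dk\). Define
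\[
 \eta_n(B)=\int_{\mathcal K}\int B(kYk^{-1})\,dY\,dk ,
\]
where \(dY\) is Lebesgue measure on the strictly upper triangular matrices over \(K_\infty\). Let \(\kappa_m\) be the volume of the unit ball in \(\R^m\). The unit balls of \(H_\Frob\) and \(H_{\rm eucl}\) have \(\eta_n\)-measure \(\prod_v\kappa_{q_vD}\) and \(\kappa_{qD}\). The measure of the unit ball of \(H_\Box\) is a product of local factors, written \(\prod_vJ_{n,v}\) in \cite{LSZ}.

For a separation \(g\) put
\[
 C^\Frob_{K,g}=\lim_{T\to\infty}N_g^{H_\Frob}(T)/S(T).
\]
This is the coefficient evaluated by Cai and Deng \cite[Theorem 1.2]{CD}. Our proof shows that the limit exists and is positive, and does not use its value. The following statements are Theorems 1.1 and 1.2 of \cite{LSZ}, the second written for a general admissible norm.

\begin{thm}[The joint limit law]\label{law}
Let \(\psi:\mathcal H\to\R\) be bounded and continuous, and let \(B\in C_c(M_n(K_\infty))\) be admissible. Then
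\begin{equation}\label{lawform}
 \lim_{T\to\infty}\frac1{S(T)}\sum_{\substack{X\in M_n(\Oa)\ \mathrm{cyclic}\\ \chi_X=f}}
 \psi(x_T(X))\,B(X/T)=a_f\,\eta_n(B)\int_P\psi\,dx ,
\end{equation}
where \(a_f=C^\Frob_{K,g}\big/\big(\vol(Z)\prod_v\kappa_{q_vD}\big)\) for every separation \(g\).
\end{thm}

\begin{thm}[The count]\label{main}
For every admissible norm \(H\) and every separation \(g\),
\[
 N_f^H(T)\sim\frac{C^\Frob_{K,g}}{\prod_ie_i!}\cdot
 \frac{\eta_n\{H\le1\}}{\prod_v\kappa_{q_vD}}\;T^{qD}(\log T)^{\ell-1},
 \qquad
 \lim_{T\to\infty}\frac{N_f^H(T)}{N_g^H(T)}=\frac1{\prod_ie_i!}.
\]
\end{thm}

\subsection{Earlier work and plan of the proof}
The irreducible case over \(\Q\) is due to Eskin, Mozes and Shah \cite{EMS}; see also \cite{Shah00}. Shapira and Zheng \cite{SZ} treated distinct rational roots, and Zhang \cite{Zhang} treated squarefree polynomials over number fields. The squarefree constant and the polytope \(Z\) appear in \cite{CD}. For bounds that are uniform in \(f\), see \cite{BGS,Hab}. The only earlier proof of the asymptotic for general \(f\) that we know is the one in \cite{LSZ}.

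Like those proofs, ours averages the count over the ambient lattice and then localizes, as in \cite{DRS,EM}. As in \cite{EMS}, the centralizer becomes unipotent in the limit, so Ratner's theorem applies. Three further ideas come from \cite{LSZ}. The first is to describe extensions of lattices by a Sylvester operator on a torus. The second is to control limit measures by a first moment of lattice vectors, sorted by the ideal that they generate. The third is the rigidity statement in Lemma~\ref{rigid}, with its \(\mathfrak{sl}_2\) argument and the subsequent use of scalars and reflections.

The difference lies in the unfolding. In \cite{LSZ} the mean count is unfolded along the invariant flag, and the matrix entries, the shapes of the diagonal blocks and \(T\) have to be handled together. We unfold along the companion matrix, in the spirit of Latimer and MacDuffee \cite{LM}. This separates the mean count exactly into an archimedean integral and an integral over a space of lattices that is independent of \(T\). Related computations with zeta functions are in \cite{Yun,Ros,Cheng}. In particular, \(1/n!\) is already visible at the pole \(s=1\) of Rossmann's formula \(\prod_{j\le n}\zeta(js-j+1)\) for the ideal zeta function of \(\Z[t]/(t^n)\).

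Section~\ref{layers} finds the distribution of the layers by adding one layer at a time. This replaces the induction over superdiagonals, the smoothing of edge measures and the uniformity in shapes in \cite[Section 3]{LSZ}. The first-moment bound follows from the remark that a stable lattice containing \(z\) contains \(z\Oa[t]\). Section~\ref{equi} proves equidistribution. Section~\ref{free} deduces Theorem~\ref{law} by dominated convergence, with no separate estimate near the singular nilpotent matrices. Section~\ref{noncyclic} bounds the noncyclic matrices by splitting off one cyclic summand. It needs no mean value theorem for matrices and no volumes of symmetric spaces. The resulting bound suffices for Theorem~\ref{main}, although it is weaker than the bounds for individual types in \cite[Proposition 5.3]{LSZ}.

\section{Stable lattices and their layers}\label{layers}
\subsection{Measures and layers}
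For a \(K\)-space \(V\) put \(V_\infty=V\otimes_KK_\infty\). A \emph{lattice} in \(V_\infty\) is a discrete cocompact \(\Oa\)-submodule \(L\). It is projective, and \(KL\) is a \(K\)-form of \(V_\infty\). We write \(|\cdot|\) for the Euclidean norm on \(K_\infty^n\), \(\|\cdot\|\) for the operator norm, and \(\Nm(\gamma)\) for the absolute value of the real determinant of a linear map \(\gamma\). Throughout, \(T\) is large and implied constants may depend on \(K\) and \(f\).

Suppose that a unimodular Lie group with a fixed Haar measure acts on a set, with countably many orbits and discrete stabilizers. We give the set the topology and the invariant measure for which the orbit maps are locally measure-preserving homeomorphisms. Under an equivariant map of two such sets, the integral of a function equals the integral of its sums over the fibers.

We apply this first to \(G=\GL_n(K_\infty)\), with Haar measure \(\Nm(\gamma)^{-n}\) times Lebesgue measure. This gives a measure \(dL\) on the set \(\mathcal X_n\) of lattices in \(K_\infty^n\). The free lattices form the orbit \(\mathcal X_n^0=G\Oa^n\). By reduction theory, \(\log\covol\) maps \(dL\) on \(\mathcal X_n^0\) to \(V_n\) times Lebesgue measure on \(\R\), with \(0<V_n<\infty\).

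Next let \(A=A_f=K[t]/(f)\), identified with \(K^n\) by the basis \(1,t,\ldots,t^{n-1}\). Multiplication by \(t\) is then the companion matrix \(C_f\), and its centralizer in \(G\) is \(A_\infty^\times\). Put
\[
 \mathcal L_f=\{M\in\mathcal X_n:tM\subseteq M\},\qquad
 \mathcal L_f^0=\mathcal L_f\cap\mathcal X_n^0 .
\]
For \(M\in\mathcal L_f\) the \(K[t]\)-module \(KM\) is cyclic, so \(KM=zA\) for some \(z\in A_\infty^\times\). Hence \(A_\infty^\times\) has countably many orbits on \(\mathcal L_f\), and the Haar measure \(d^\times z=dz/\Nm(z)\) gives a measure \(dM\) on \(\mathcal L_f\).

For a monic \(\varphi\mid f\), the kernel of \(\varphi(t)\) on \(A\) is \(A[\varphi]=(f/\varphi)A\). We identify it with \(A_\varphi\) through multiplication by \(f/\varphi\). Then \(M[\varphi]=M\cap A[\varphi]_\infty\) becomes a member of \(\mathcal L_\varphi\), and we let \(y_\varphi(M)\) be the logarithm of its covolume there. In the same way the \emph{layer} \(M_j=M[f_j]/M[f_{j-1}]\) is a member of \(\mathcal L_{\pi_j}\). Put
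\[
 y_j=\log\covol M_j,\qquad y(M)=(y_1,\ldots,y_\ell),
\]
and let \(\bar y\) be the orthogonal projection of \(y\) to \(\mathcal H\). All the polynomials involved are monic, so \(y_{f_j}=y_1+\cdots+y_j\). Multiplying \(M\) by an element of a fixed compact subset of \(A_\infty^\times\) changes \(y\) and each \(y_\varphi\) by \(O(1)\).

For \(\varphi=\prod_ip_i^{k_i}\), let \(I_\varphi\) be the set consisting of the first \(k_i\) indices of the run of \(p_i\), for every \(i\).

\begin{lem}[Nested layers]\label{nested}
If \(\pi_j=\pi_{j+1}\), then \(y_j\le y_{j+1}\). Moreover \(y_\varphi=y(I_\varphi)+O(1)\) on \(\mathcal L_f\).
\end{lem}
\begin{proof}
Multiplication by \(\pi_{j+1}\) sends \((f/f_{j+1})z\) to \((f/f_j)z\). So \(M_{j+1}\subseteq M_j\) when \(\pi_j=\pi_{j+1}\). For the second claim, a fixed positive integer multiplies every primary idempotent of \(A\) into \(\Oa[t]/(f)\). Hence \(\bigoplus_iM[p_i^{k_i}]\) has bounded index in \(M[\varphi]\), and \(y_\varphi=\sum_iy_{p_i^{k_i}}+O(1)\). If \(j\) is the \(k\)th index in the run of \(p_i\), this applied to \(f_j\) and \(f_{j-1}\) gives \(y_j=y_{p_i^k}-y_{p_i^{k-1}}+O(1)\). Sum over \(j\in I_\varphi\).
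\end{proof}

\subsection{The distribution of the layers}
Let \(p\) be irreducible, so that \(E=A_p\) is a field. We use three classical facts. By the finiteness of the set of ideal classes of an order, \(\mathcal L_p\) has finitely many orbits \(\mathfrak c\). The stabilizer \(\Gamma_{\mathfrak c}\) is the unit group of an order, so by the unit theorem \(\log\covol\) maps the measure on \(\mathfrak c\) to \(\mu(\mathfrak c)\) times Lebesgue measure, with \(0<\mu(\mathfrak c)<\infty\). Finally, for a \(\Gamma_{\mathfrak c}\)-stable \(\mathfrak a\in\mathcal L_p\), Dedekind's lattice point count \cite[Chapter VI]{Lang} gives
\begin{equation}\label{dedekind}
 \#\{w\in(\mathfrak a\setminus0)/\Gamma_{\mathfrak c}:\Nm(w)\le Y\covol\mathfrak a\}
 \sim\mu(\mathfrak c)Y\qquad(Y\to\infty).
\end{equation}
The left side vanishes for small \(Y\), so it is \(O(Y)\) for all \(Y>0\). It depends only on the orbit of \(\mathfrak a\), so both estimates are uniform in \(\mathfrak a\).

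\begin{prop}[Independence of the layers]\label{indep}
Fix orbits \(\mathfrak c_j\subseteq\mathcal L_{\pi_j}\) and a product of bounded intervals \(\mathcal B=\prod_j\mathcal B_j\). The measure of
\[
 \{M\in\mathcal L_f:\ M_j\in\mathfrak c_j\text{ for all }j,\ \ y(M)\in a+\mathcal B\}
\]
is bounded uniformly in \(a\in\R^\ell\). It tends to \(\vol(\mathcal B)\prod_j\mu(\mathfrak c_j)\) when all the gaps \(a_{j+1}-a_j\) with \(\pi_j=\pi_{j+1}\) tend to \(+\infty\), and equals this number if \(f\) is squarefree.
\end{prop}
\begin{proof}
We induct on \(\ell\), the case \(\ell=1\) being the definition of \(\mu\). Write \(f=p\tilde f\) with \(p=\pi_1\). Put \(m=\deg\tilde f\), \(\tilde A=A_{\tilde f}\) and \(E=A_p\), and let \(\theta\in E\) be the class of \(t\). The image \(\tilde M\in\mathcal L_{\tilde f}\) of \(M\) has layers \(M_2,\ldots,M_\ell\). We compute the image of \(dM\) under \(M\mapsto(M_1,\tilde M)\).

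\stage{The extensions}
Write the elements of \(A\) as \(\tilde z+\tilde f\xi\), with \(\deg\tilde z<m\) and \(\xi\in E\). Then \(A=\tilde A\oplus E\) as a vector space, and \(t(\tilde z,\xi)=(t\tilde z,\theta\xi+c(\tilde z))\), where \(c(\tilde z)\) is the coefficient of \(t^{m-1}\). Given \(M_1\) and \(\tilde M\), put
\[
 \mathcal V=\Hom_K(\tilde A,E)_\infty,\qquad
 \Lambda=\Hom_\Oa(\tilde M,M_1),\qquad
 \mathcal Su=u\circ t-\theta u .
\]
Then \(\mathcal S\Lambda\subseteq\Lambda\). Since \(\tilde M\) is projective, the lattices with sublattice \(M_1\) and quotient \(\tilde M\) are
\[
 \{(\tilde z,u(\tilde z)+\xi):\tilde z\in\tilde M,\ \xi\in M_1\},\qquad u\in\mathcal V/\Lambda .
\]
Such a lattice is stable under \(t\) exactly when \(\mathcal Su\equiv c\pmod\Lambda\).

Extend \(u\) linearly over \(E_\infty\), and define
\[
 \varpi(u)=u\Big(\frac{\tilde f(t)-\tilde f(\theta)}{t-\theta}\Big)\in E_\infty .
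\]
The polynomial here is monic of degree \(m-1\). Thus \(\varpi(c)=1\), and \(\varpi(\mathcal Su)=-\tilde f(\theta)u(1)\). The two coordinate systems
\[
 \big(u(1),(\mathcal Su)(1),\ldots,(\mathcal Su)(t^{m-2})\big),\qquad
 \big(u(1),\ldots,u(t^{m-2}),\varpi(u)\big)
\]
on \(\mathcal V\) are unitriangular in \(u(1),\ldots,u(t^{m-1})\), so they define the same volume. Using the first in the source and the second in the target,
\begin{equation}\label{shift}
 \mathcal S(u_0,\ldots,u_{m-1})=(u_1,\ldots,u_{m-1},-\tilde f(\theta)u_0).
\end{equation}

\stage{A new factor}
Suppose \(\tilde f(\theta)\ne0\). By \eqref{shift}, each pair \((M_1,\tilde M)\) comes from \(\Nm(\tilde f(\theta))\) stable lattices. The algebra isomorphism \(A_\infty\to\tilde A_\infty\times E_\infty\) sends \((\tilde z,\xi)\) to \((\tilde z,\tilde z(\theta)+\tilde f(\theta)\xi)\), so it multiplies \(d^\times z\) by the same number. The image of \(dM\) is therefore exactly \(dM_1\,d\tilde M\), and the induction step follows.

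\stage{A repeated factor}
Suppose \(\tilde f(\theta)=0\), so that \(\pi_2=p\). By \eqref{shift}, \(W=\mathcal S\mathcal V\) is the kernel of \(\varpi\). It is spanned by \(\mathcal S\Lambda\subseteq\Lambda\cap W\), so \(\varpi(\Lambda)\) is a lattice, and it lies in \(\mathcal L_p\). Stable extensions exist exactly when \(c\in\Lambda+W\), that is, when \(1\in\varpi(\Lambda)\). They then form one fiber of \(\mathcal S:\mathcal V/\Lambda\to W/(\Lambda\cap W)\).

The kernel of \(A_\infty^\times\to\tilde A_\infty^\times\) consists of the elements \(1+\tilde f\xi\), and \(d^\times z=d\xi\,d^\times\tilde z\). The element \(1+\tilde f\xi\) adds the map \(\tilde z\mapsto\tilde z(\theta)\xi\) to \(u\), which translates \(u_0\) by \(\xi\) and fixes \(u_1,\ldots,u_{m-1}\). So \(dM\) disintegrates over \(d\tilde M\) with fiber measure \(du_0\). By \eqref{shift}, the stable extensions of \(\tilde M\) by \(M_1\), when they exist, have total mass
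\[
 \covol\Lambda/\covol(\Lambda\cap W)=\covol\varpi(\Lambda).
\]

Choose \(M_1^0\in\mathfrak c_1\) of covolume one, and let \(\mathfrak a=\varpi(\Hom_\Oa(\tilde M,M_1^0))\). For \(M_1=w^{-1}M_1^0\) we have \(\varpi(\Lambda)=w^{-1}\mathfrak a\). The part of the fiber over \(\tilde M\) where \(M_1\in\mathfrak c_1\) and \(y_1\in a_1+\mathcal B_1\) therefore has mass
\[
 \sum_{\substack{w\in(\mathfrak a\setminus0)/\Gamma_{\mathfrak c_1}\\ -\log\Nm(w)\in a_1+\mathcal B_1}}
 \frac{\covol\mathfrak a}{\Nm(w)} .
\]
By \eqref{dedekind} and partial summation, this is uniformly bounded, and it tends uniformly to \(\mu(\mathfrak c_1)\vol\mathcal B_1\) as \(e^{a_1}\covol\mathfrak a\to0\).

It remains to show that \(\covol\mathfrak a\asymp e^{-y_2}\). The polynomial \(\tilde f/(t-\theta)\) is a multiple of \(\tilde f/p\), so \(\varpi(u)\) depends only on the restriction of \(u\) to \(\tilde A[p]\). Since \(M_2=\tilde M[p]\) is a direct summand of the \(\Oa\)-module \(\tilde M\), the lattice \(\mathfrak a\) depends only on \(M_2\). Replacing \(M_2\) by \(zM_2\) replaces \(\mathfrak a\) by \(z^{-1}\mathfrak a\), because \(t\) acts on \(\tilde f/(t-\theta)\) as \(\theta\). There are finitely many orbits of \(M_2\), so the estimate follows.
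\end{proof}

Summing over the orbits shows that for every unit cube \(\mathcal Q\subset\R^\ell\),
\begin{equation}\label{cube}
 \int_{y(M)\in\mathcal Q}dM\ll1 .
\end{equation}
As an \(\Oa\)-module, \(M\) is the direct sum of its layers. Let \(\mu_f\) be the sum of \(\prod_j\mu(\mathfrak c_j)\) over the tuples of orbits for which this direct sum is free. It is positive, since each \(\Oa[t]/(\pi_j)\) is free. Translating \(t\) by an integer identifies \(\mathcal L_{\pi_j(t-m_j)}\) with \(\mathcal L_{\pi_j}\), preserving measures, covolumes and \(\Oa\)-module structures. Hence
\begin{equation}\label{samemass}
 \mu_g=\mu_f\qquad\text{for every separation }g .
\end{equation}

\begin{cor}[The logarithmic limit]\label{mass}
For \(\beta\in C_c(\R)\) and \(\psi\in C_c(\mathcal H)\),
\[
 \lim_{\tau\to\infty}\tau^{1-\ell}\int_{\mathcal L_f^0}\beta(\log\covol M)\,\psi(\bar y/\tau)\,dM
 =\mu_f\int_\R\beta\int_{\mathcal C}\psi\,dx .
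\]
\end{cor}
\begin{proof}
Fix \(\chi\in C_c(\mathcal H)\) of integral one. For \(a\in\mathcal H\) put
\(F(a)=\int_{\mathcal L_f^0}\beta(\sum_jy_j)\chi(\bar y-a)\,dM\).
By \eqref{cube} and uniform continuity, \(F\) is bounded and the expression on the left is \(\int\psi(x)F(\tau x)\,dx+o(1)\). The map \(y\mapsto(\bar y,\sum_jy_j)\) has Jacobian one. So Proposition~\ref{indep} and approximation by step functions give \(F(\tau x)\to\mu_f\int\beta\) in the interior of \(\mathcal C\). Outside \(\mathcal C\), Lemma~\ref{nested} gives \(F(\tau x)\to0\). Apply dominated convergence.
\end{proof}

\subsection{The mean number of lattice vectors}
Write \(\Ann w\) for the annihilator of \(w\) in \(K[t]\).

\begin{lem}[First moment]\label{moment}
Let \(\varphi\ne1\) be a monic divisor of \(f\). Uniformly for unit cubes \(\mathcal Q\), elements \(\gamma\in G\) and Borel sets \(\Omega\subseteq K_\infty^n\),
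\[
 \int_{y(M)\in\mathcal Q}\covol(\gamma M[\varphi])\,
 \#\{w\in M:\Ann w=(\varphi),\ \gamma w\in\Omega\}\,dM
 \ll\vol(\Omega\cap\gamma A[\varphi]_\infty),
\]
where volume and covolume are taken in the subspace \(\gamma A[\varphi]_\infty\).
\end{lem}
\begin{proof}
Both sides scale alike when the volume on the subspace is changed. So we may take \(\gamma=1\) and work in \(A_{\varphi,\infty}\). The vectors counted are units of this algebra, and we may assume that \(\Omega\) consists of units. Fix a compact neighborhood \(\mathcal U\) of \(1\) in \(A_{\varphi,\infty}^\times\).

If \(M'\in\mathcal L_\varphi\) contains a point \(z\in\mathcal U\), then it contains \(z\Oa[t]\), and so it has a fundamental domain inside a fixed ball. Hence \(\#(M'\cap\mathcal U)\ll1/\covol M'\) for every \(M'\in\mathcal L_\varphi\). It follows that
\[
 \int_{\mathcal U}\#(z^{-1}M'\cap\Omega)\,d^\times z
 =\int_\Omega\#(w^{-1}M'\cap\mathcal U)\,d^\times w
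 \ll\int_\Omega\frac{\Nm(w)\,d^\times w}{\covol M'}=\frac{\vol\Omega}{\covol M'} .
\]
Each \(z\in\mathcal U\) lifts to a fixed compact subset of \(A_\infty^\times\). By the invariance of \(dM\), the integral in the lemma is therefore
\[
 \ll\int_{y(M)\in\mathcal Q^+}\covol(M[\varphi])\,\#(z^{-1}M[\varphi]\cap\Omega)\,dM ,
\]
where \(\mathcal Q^+\) is a cube of bounded size. Average over \(z\in\mathcal U\) and use \eqref{cube}.
\end{proof}

\section{Equidistribution of the stretched lattices}\label{equi}
The height enters through the matrix \(d_T=T^{-(n-1)/2}\diag(1,T,\ldots,T^{n-1})\), of determinant one. Put
\[
 C_T=T^{-1}d_TC_fd_T^{-1}.
\]
This is the companion matrix of \(T^{-n}f(Tt)\), and it tends to the companion matrix \(C_\infty\) of \(t^n\).

If \(\deg\varphi=r\), the basis \((f/\varphi)t^i\) of \(A[\varphi]\) consists of monic polynomials of degrees \(n-r,\ldots,n-1\). The matrix \(d_T\) sends a monic polynomial of degree \(k\) to \(T^{k-(n-1)/2}(t^k+O(1/T))\), and these \(r\) exponents add up to \(r(n-r)/2\). With Lemma~\ref{nested} this gives
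\begin{equation}\label{heights}
 \log\covol(d_TM[\varphi])=y(I_\varphi)+Q(\deg\varphi)\tau+O(1).
\end{equation}
On \(\mathcal C\), the set \(I_\varphi\) minimizes \(x(I)\) among the sets with the same number of indices in each run. Therefore
\begin{equation}\label{walls}
 P=\{x\in\mathcal C:x(I_\varphi)+Q(\deg\varphi)\ge0\text{ for all monic }\varphi\mid f\}.
\end{equation}

\subsection{Measures invariant under the limiting centralizer}
We use Ratner's measure classification \cite[Theorem 1]{Ratner}, combined with the rationality of the resulting group \cite[Proposition 3.2]{Shah91}.

\begin{ratner}
Let \(\mathbf G\) be a semisimple algebraic group over \(\Q\) with \(\mathbf G(\R)\) connected, and let \(\Gamma\subset\mathbf G(\Q)\) be an arithmetic subgroup. Let \(\nu\) be a probability on \(\mathbf G(\R)/\Gamma\) that is invariant and ergodic under a connected unipotent subgroup \(U\). Then for \(\nu\)-almost every \(\gamma\Gamma\) there is a \(\Q\)-subgroup \(\mathbf H\) such that \(\gamma\mathbf H(\R)^\circ\gamma^{-1}\) contains \(U\) and preserves \(\nu\).
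\end{ratner}

The next lemma is essentially \cite[Lemma 4.5]{LSZ}. Passing to a Lie algebra over \(K\) lets us work at a single place.

\begin{lem}[Rigidity]\label{rigid}
Put \(Y=C_\infty\) and \(U=1+YK_\infty[Y]\). Let \(\nu\) be a finite \(U\)-invariant measure on \(\mathcal X_n^0\) such that \(L\cap\ker Y^{n-1}=0\) for almost every \(L\). Then \(\nu\) is invariant under \(\SL_n(K_\infty)\).
\end{lem}
\begin{proof}
We may assume that \(\nu\) is an ergodic probability. It is then carried by one fiber of \(\det:\mathcal X_n^0\to K_\infty^\times/\Oa^\times\), which is an arithmetic quotient of \(\SL_n(K_\infty)\). Ratner's theorem gives a lattice \(L\) with \(L\cap\ker Y^{n-1}=0\) and a \(\Q\)-Lie subalgebra \(\mathfrak h\subseteq\mathfrak{sl}(KL)\) such that \(\mathfrak h\otimes_\Q\R\) contains \(\operatorname{Lie}U\) and \(\exp(\mathfrak h\otimes_\Q\R)\) preserves \(\nu\).

Let \(\mathfrak g=\bigcap_\omega\omega^{-1}\mathfrak h\), where \(\omega\) runs over a \(\Q\)-basis of \(K\). This is the largest \(K\)-subspace of \(\mathfrak h\), and it is a Lie algebra. Since \(\operatorname{Lie}U\) is stable under \(K\), it lies in \(\mathfrak g_\infty\). So for an embedding \(K\subset\C\), the algebra \(\mathfrak g_\C=\mathfrak g\otimes_K\C\subseteq\mathfrak{sl}_n(\C)\) contains \(Y,\ldots,Y^{n-1}\).

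Suppose that \(\mathfrak g_\C\) preserves a subspace of dimension \(r\), with \(0<r<n\). The only \(Y\)-invariant subspace of that dimension is \(\ker Y^r\). By this uniqueness and Galois descent, it comes from a \(\mathfrak g\)-invariant \(K\)-subspace \(F\subset KL\). Then \(F_\infty\) is \(Y\)-invariant, so it equals \(\ker Y^r\) at every place. This contradicts \(L\cap\ker Y^{n-1}=0\).

Thus \(\mathfrak g_\C\) is an irreducible subalgebra of \(\mathfrak{sl}_n(\C)\), and so is semisimple. By the Jacobson--Morozov theorem it contains an \(\mathfrak{sl}_2\)-triple through \(Y\). Under this triple \(Y^j\) is a highest weight vector of weight \(2j\). Hence \(\dim\mathfrak g_\C\ge\sum_{j=1}^{n-1}(2j+1)=n^2-1\), and \(\mathfrak h=\mathfrak{sl}(KL)\).
\end{proof}

\subsection{The limit measure}
The open normal subgroup \(G^+=K_\infty^\times\SL_n(K_\infty)\) equals \(G\) for odd \(n\). For even \(n\) it consists of the matrices with positive determinant at the real places. So \(G^+\) is transitive on \(\mathcal X_n^0\) unless \((K,n)\) is exceptional, and in every case the group generated by the \(R_v\) permutes its orbits transitively. Call an integrable function on \(\mathcal X_n^0\) \emph{balanced} if it has the same integral over every \(G^+\)-orbit. Translation by \(G\) preserves this property.

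\begin{prop}[Equidistribution]\label{equidist}
For \(\psi\in C_c(\mathcal H)\) and balanced \(\rho\in C_c(\mathcal X_n^0)\),
\[
 \lambda_T(\rho):=\tau^{1-\ell}\int_{\mathcal L_f^0}\rho(d_TM)\,\psi(\bar y/\tau)\,dM
 \ \longrightarrow\ \frac{\mu_f}{V_n}\int_P\psi\,dx\int\rho\,dL .
\]
\end{prop}
\begin{proof}
\stage{Reduction to the interior of the chamber}
Corollary~\ref{mass} gives \(\limsup|\lambda_T(\rho)|\ll_\rho\int|\psi|\) for every \(\rho\in C_c(\mathcal X_n^0)\). By approximation in \(L^1\), we may assume that \(\psi\ge0\) and that its support either misses \(P\) or lies in the interior of \(P\).

If \(d_TM\) stays in a compact set, then \(y=\bar y+O(1)\) and the left side of \eqref{heights} is bounded below. By Lemma~\ref{nested} and \eqref{walls}, every limit point of \(\bar y/\tau\) then lies in \(P\). So in the first case \(\lambda_T(\rho)=0\) for large \(T\). Assume the second case, and let \(\lambda\) be a vague limit of the measures \(\lambda_T\) along a sequence \(T\to\infty\).

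\stage{Lattice vectors in a small set}
Fix \(0\le\beta\in C_c(\R)\). Let \(\lambda_T^\beta\) and \(\lambda^\beta\) be the measures weighted by \(\beta(\log\covol L)\). The vectors \(y\) that contribute to \(\lambda_T^\beta\) lie in \(O(\tau^{\ell-1})\) unit cubes. For these \(y\) we have \(\covol(d_TM)\asymp1\). By \eqref{heights} there is also an \(\varepsilon>0\) such that \(\covol(d_TM[\varphi])\gg T^\varepsilon\) for all \(\varphi\ne1,f\). Sum Lemma~\ref{moment} over the cubes and over \(\varphi\). For every bounded open \(\Omega\subset K_\infty^n\) this gives
\[
 \lambda_T^\beta\{L:L\text{ has a nonzero vector in }\Omega\}\ll\vol\Omega+O_\Omega(T^{-\varepsilon}).
\]
Taking small balls for \(\Omega\), Mahler's criterion shows that no mass escapes. So by Corollary~\ref{mass}, \(\lambda^\beta\) has total mass \(\mu_f\int\beta\int_P\psi\). The displayed set of lattices is open, so its \(\lambda^\beta\)-measure is \(O(\vol\Omega)\). Since \(\ker C_\infty^{n-1}\) is a null set, \(\lambda^\beta\)-almost no lattice has a nonzero vector in it.

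\stage{Invariance}
Let \(\xi\in K_\infty[t]\) have invertible constant term. The element \(z_T=\xi(t/T)\) tends to \(\xi(0)\) in \(A_\infty^\times\). Multiplication by \(z_T\) therefore preserves \(dM\) and changes \(\bar y/\tau\) by \(O(1/\tau)\), while
\[
 d_Tz_Td_T^{-1}=\xi(C_T)\longrightarrow\xi(C_\infty).
\]
By \eqref{cube} and uniform continuity, \(\lambda\) is invariant under \(\xi(C_\infty)\). Thus it is invariant under \(U\) and under the scalars \(K_\infty^\times\). Lemma~\ref{rigid}, applied to every \(\lambda^\beta\), now shows that \(\lambda\) is \(G^+\)-invariant.

So \(\lambda\) is a multiple of \(dL\) on each \(G^+\)-orbit. If \(c\) is the mean of these multiples, then \(\lambda(\rho)=c\int\rho\,dL\) for every balanced \(\rho\). The function \(\beta(\log\covol L)\) is balanced, and it gives \(cV_n=\mu_f\int_P\psi\). This value is independent of the sequence.
\end{proof}

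\section{From the mean count to the free lattice}\label{free}
\subsection{Unfolding along the companion matrix}
For \(L\in\mathcal X_n\) let \(\mathcal E_f(L)\) be the set of \(X\in M_n(K_\infty)\) with \(XL\subseteq L\) and \(\chi_X=f\). Let \(\mathcal E_f^\cyc(L)\) consist of those that are cyclic on \(KL\). For these, define \(H_j(L,X)\) and \(x_T(L,X)\) as in \eqref{xT}, with \(L\) in place of \(\Oa^n\).

Let \(\Pi\subset G\) be the stabilizer of the first basis vector \(\mathbf e=1\in A\). Let \(dh\) be the measure on \(\Pi\) under which \(h'=h^{-1}\) has density \(\Nm(h')^{-n}\) with respect to Lebesgue measure on its last \(n-1\) columns. This measure does not depend on \(f\).

\begin{lem}[Separation of variables]\label{unfold}
For every nonnegative Borel function \(\Phi\),
\[
 \int_{\mathcal X_n}\sum_{X\in\mathcal E_f^\cyc(L)}\Phi(L,X/T)\,dL
 =T^{qD}\int_\Pi\int_{\mathcal L_f}\Phi(hd_TM,\,hC_Th^{-1})\,dM\,dh .
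\]
\end{lem}
\begin{proof}
Almost every element of \(G\) has its first column \(w\) in \(A_\infty^\times\), and is then uniquely \(wh'\) with \(h'\in\Pi\). In these coordinates Lebesgue measure has density \(\Nm(w)^{n-1}\), and the determinant has modulus \(\Nm(w)\Nm(h')\). After inversion, the Haar measure of \(G\) becomes
\begin{equation}\label{haar}
 d\gamma=dh\,d^\times z\qquad(\gamma=hz,\ h\in\Pi,\ z\in A_\infty^\times).
\end{equation}
The group \(G\) acts on the pairs \((L,X)\) with \(X\in\mathcal E_f^\cyc(L)\), and every orbit contains a pair \((M,C_f)\). The map \((h,M)\mapsto(hM,hC_fh^{-1})\) is injective, because \(h\) has columns \(\mathbf e,X\mathbf e,\ldots,X^{n-1}\mathbf e\) when \(X=hC_fh^{-1}\). By \eqref{haar} it preserves measure and has conull image. So the left side equals \(\iint\Phi(hM,hC_fh^{-1}/T)\,dM\,dh\).

Now replace \(h\) by \(h\delta\), where \(\delta=T^{(n-1)/2}d_T\in\Pi\), and replace \(M\) by \(T^{-(n-1)/2}M\). The first substitution has Jacobian \(\Nm(\delta)=T^{qD}\), and the second preserves \(dM\).
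\end{proof}

For the pair \((L,X)\) that corresponds to \((h,M)\) in this formula, \(H_j=\covol(hd_TM[f_j])\). Hence
\begin{equation}\label{translate}
 \log H_j(L,X)=y_1+\cdots+y_j+Q(r_j)\tau+\epsilon_j(h,T).
\end{equation}
Here \(\epsilon_j\) does not depend on \(M\). By \eqref{heights} it is bounded in \(T\) for each fixed \(h\).

\subsection{The archimedean integral}
\begin{lem}[Convergence to the nilpotent measure]\label{arch}
Let \(B\in C_c(M_n(K_\infty))\). The functions \(h\mapsto B(hC_Th^{-1})\) converge in \(L^1(\Pi)\) to \(B(hC_\infty h^{-1})\). The integral of the limit is \(c_n\eta_n(B)\), where \(c_n>0\) depends only on \(K\) and \(n\).
\end{lem}
\begin{proof}
For \(T\le\infty\) put \(\omega_T(B)=\int_\Pi B(hC_Th^{-1})\,dh\). The proof of \eqref{haar} applies to any monic polynomial over \(K_\infty\). So \(\omega_T\) is the invariant measure on the conjugacy class of \(C_T\), which is unique up to a scalar.

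We construct this measure in a second way. At each place factor \(f\) over \(K_v\), with multiplicities. To a factor \(t-\alpha\) attach the \(1\times1\) block \(\alpha/T\). To an irreducible real factor \((t-\alpha)^2+\beta^2\) attach the blocks
\[
 \begin{pmatrix}\alpha/T+\xi_1&\xi_2+\xi_3\\ \xi_2-\xi_3&\alpha/T-\xi_1\end{pmatrix},
 \qquad \xi_3=\pm\sqrt{\xi_1^2+\xi_2^2+\beta^2/T^2},
\]
with the \(\GL_2(\R)\)-invariant measure \(d\xi_1\,d\xi_2/|\xi_3|\). Put these blocks on the diagonal of a block upper triangular matrix, give the entries above them Lebesgue measure, and average over conjugation by \(\mathcal K\). The result \(\omega_T'\) is the usual measure induced from a parabolic subgroup, and it is \(G\)-invariant by the Iwasawa decomposition.

Almost all of these matrices are cyclic. Indeed, cyclicity is a Zariski-open condition on the upper entries, and it holds when the first superdiagonal has no zero and all higher entries vanish. So \(\omega_T'\) is carried by the class of \(C_T\), and \(\omega_T'=c(T)\omega_T\) with \(0<c(T)<\infty\). The same construction with \(n\) zero blocks of size one gives \(\eta_n\), so \(\omega_\infty=c_n\eta_n\).

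Since \((\xi_1^2+\xi_2^2)^{-1/2}\) is locally integrable, dominated convergence gives \(\omega_T'(B)\to\omega_\infty'(B)\) for all \(B\in C_c\). Now let \(B_0\ge0\) be a bump at \(C_\infty\), supported where \(\mathbf e\) is a cyclic vector. Only a fixed compact set of \(h\) contributes to \(\omega_T(B_0)\), because \(h\) has columns \(Y^i\mathbf e\) when \(Y=hC_Th^{-1}\). So \(\omega_T(B_0)\to\omega_\infty(B_0)>0\), and hence \(c(T)\to c(\infty)\). Thus \(\omega_T(B)\to\omega_\infty(B)\) for all \(B\in C_c\). For \(B\ge0\), this and pointwise convergence give convergence in \(L^1\), by Scheff\'e's lemma. The general case follows by linearity.
\end{proof}

\subsection{Localization}
\begin{proof}[Proof of Theorem~\ref{law}]
We prove \eqref{lawform} with \(a_f=c_n\mu_f/V_n\), and then identify this number.

Suppose that \(B\) is supported in \(\{\|Y\|\le R\}\). Let \(\mathcal M_T\) be the set of \(X\in\mathcal E_f^\cyc(\Oa^n)\) with \(\|X\|\le2RT\). For such \(X\), the space \(\ker f_j(X)\) is spanned by the columns of \((f/f_j)(X)\), so \(1\ll H_j\ll T^{qn^2}\). Thus \(x_T(X)\) is bounded on \(\mathcal M_T\), and we may assume that \(\psi\) has compact support. Put
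\[
 k_T(L)=\frac1{S(T)}\sum_{X\in\mathcal E_f^\cyc(L)}\psi(x_T(L,X))\,B(X/T).
\]

\stage{The mean value}
We claim that for every \(\rho\in C_c(\mathcal X_n^0)\),
\begin{equation}\label{weak}
 \int\rho\,k_T\,dL\ \longrightarrow\ a_f\,\eta_n(B)\int_P\psi\,dx\int\rho\,dL .
\end{equation}
In the exceptional case \(k_T(R_vL)=k_T(L)\), so we may replace \(\rho\) by its average over the group generated by the \(R_v\). Thus we may always assume that \(\rho\) is balanced. By Lemma~\ref{unfold}, the left side is \(\int_\Pi B(hC_Th^{-1})\Psi_T(h)\,dh\), where
\[
 \Psi_T(h)=\tau^{1-\ell}\int_{\mathcal L_f^0}\rho(hd_TM)\,\psi(x_T)\,dM .
\]
On the support of the integrand, \(\log H_\ell=O(1)\) and \(\log H_j=O(\tau)\). By \eqref{translate}, this confines \(y\) to \(O(\tau^{\ell-1})\) unit cubes. So \eqref{cube} bounds \(\Psi_T(h)\) uniformly in \(h\) and \(T\). For fixed \(h\), \eqref{translate} also gives \(x_T=\bar y/\tau+O(1/\tau)\). Proposition~\ref{equidist} then shows that \(\Psi_T(h)\to(\mu_f/V_n)\int_P\psi\int\rho\). Lemma~\ref{arch} and dominated convergence give \eqref{weak}.

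\stage{The value at \(\Oa^n\)}
For \(\gamma\) in a small fixed neighborhood of \(1\) in \(G\),
\[
 k_T(\gamma\Oa^n)=\frac1{S(T)}\sum_{X\in\mathcal M_T}
 \psi\big(x_T(X)+O(1/\tau)\big)\,B(\gamma X\gamma^{-1}/T).
\]
Applying \eqref{weak} to nonnegative admissible tests that equal one on large balls shows that \(\#\mathcal M_T\ll S(T)\). So, given \(\varepsilon>0\), uniform continuity provides a neighborhood of \(\Oa^n\) on which \(|k_T(L)-k_T(\Oa^n)|\le\varepsilon\) for all large \(T\). Apply \eqref{weak} with \(\rho\ge0\) of integral one supported there, and let \(\varepsilon\to0\). This proves \eqref{lawform}.

\stage{The constant}
For an admissible norm \(H\) we have \(\eta_n\{H\le r\}=r^{qD}\eta_n\{H\le1\}\). Approximating the indicator of \(\{H\le1\}\) from both sides by continuous functions of \(H\) gives
\begin{equation}\label{cycliccount}
 \#\{X\in\mathcal E_f^\cyc(\Oa^n):H(X)\le T\}\sim a_f\vol(P)\,\eta_n\{H\le1\}\,S(T).
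\end{equation}
Apply this to \(g\) and \(H_\Frob\). Every matrix with \(\chi_X=g\) is cyclic, the chamber of \(g\) is \(Z\), and \(a_g=a_f\) by \eqref{samemass}. Hence \(C^\Frob_{K,g}=a_f\vol(Z)\prod_v\kappa_{q_vD}\).
\end{proof}

\section{Noncyclic matrices and the full count}\label{noncyclic}
\subsection{Splitting off a cyclic summand}
For \(s>0\), let \(\mathcal G_n(s)\) be the set of \(L\in\mathcal X_n\) with \(\covol L\ge T^{-s}\) whose vectors of length at most one span \(K_\infty^n\) over \(\R\). The spanning condition implies \(\covol L\le1\), and it passes to orthogonal quotients. So for \(L\in\mathcal G_n(s)\) and every \(K\)-subspace \(F\subseteq KL\),
\begin{equation}\label{lower}
 \covol(L\cap F)\ge\covol L\ge T^{-s}.
\end{equation}

\begin{prop}[The mean count with a given minimal polynomial]\label{minpoly}
Let \(\varphi\mid f\) be monic of degree \(r\ge1\). Then
\[
 \int_{\mathcal G_n(s)}\#\{X\in\mathcal E_f(L):X\text{ has minimal polynomial }\varphi,\ \|X\|\le T\}\,dL
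 \ll_s T^{q(D_n-n+r)}\tau^\ell .
\]
\end{prop}
\begin{proof}
We induct on \(n\), for all \(f\) and \(s\) at once. Let \(\ell_1\) be the number of irreducible factors of \(\varphi\), with multiplicity.

\stage{Marking a vector}
Put \(R=1+qn^2\). Call \(w\in L\) a \emph{mark} for \(X\) if \(\Ann w=(\varphi)\) and \(|w|\le R\), where \(t\) acts as \(X\). The vectors with a larger annihilator lie in at most \(n\) proper subspaces, and so in the zero set of a nonzero real polynomial of degree at most \(n\). Choose an \(\R\)-basis \(w_1,\ldots,w_{qn}\) among the vectors of \(L\) of length at most one. For each \(w\in L\) with \(|w|\le1\), the grid \(w+\sum_i\{0,\ldots,n\}w_i\) then contains a mark. By the pigeonhole principle, the unit ball contains \(\gg1/\covol L\) lattice points. So \(X\) has \(\gg1/\covol L\) marks, and it suffices to bound
\begin{equation}\label{marked}
 \int_{\mathcal G_n(s)}\covol(L)\,\#\{\text{marked pairs }(X,w)\}\,dL .
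\end{equation}

\stage{The cyclic block}
For \(L_1\in\mathcal X_r\), let \(m(L_1)\) count the pairs \((X_1,w)\) in which \(X_1\in\mathcal E_\varphi^\cyc(L_1)\), \(\|X_1\|\le T\), all \(H_j(L_1,X_1)\ge T^{-s}\), and \(w\in L_1\) is a cyclic vector with \(|w|\le R\). Each space in the flag of \(X_1\) is spanned by the images of \(w\) under fixed integral polynomials in \(X_1\) of degree less than \(r\). So also \(H_j\le T^{qn^2}\).

Apply Lemma~\ref{unfold} to \(\varphi\). For each \(h\), \eqref{translate} confines \(y\) to \(O(\tau^{\ell_1})\) unit cubes. Lemma~\ref{moment} with \(\gamma=hd_T\) bounds the contribution of each cube, and Lemma~\ref{arch} bounds the integral over \(h\). Thus
\begin{equation}\label{block}
 \int_{\mathcal X_r}\covol(L_1)\,m(L_1)\,dL_1\ll T^{qD_r}\tau^{\ell_1}.
\end{equation}
In view of \eqref{lower}, this settles the case \(r=n\).

\stage{The quotient}
Let \(r<n\), and sort the marked pairs by the subspace \(F=K[X]w\). After a rotation in \(\mathcal K\) we have \(F_\infty=K_\infty^r\oplus0\), and
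\[
 L=\begin{pmatrix}1&u\\0&1\end{pmatrix}(L_1\oplus L_2),\qquad
 X=\begin{pmatrix}X_1&X_{12}+\mathcal Su\\0&X_2\end{pmatrix},\qquad
 \mathcal Su=uX_2-X_1u .
\]
Here \(X_{12}\in\Lambda=\Hom_\Oa(L_2,L_1)\) and \(u\in\mathcal V/\Lambda\), where \(\mathcal V=M_{r,n-r}(K_\infty)\). By the Iwasawa decomposition, the measure on the pairs \((L,F)\) is a constant times \(dk\,du\,dL_1\,dL_2\), with \(du\) Lebesgue measure. By \eqref{lower}, the pair \((X_1,w)\) is counted by \(m(L_1)\). It follows that \(L_2\in\mathcal G_{n-r}(s+qn^2)\). Also \(X_2\in\mathcal E_{f/\varphi}(L_2)\), \(\varphi(X_2)=0\) and \(\|X_2\|\le T\).

\stage{The upper block}
Put \(W=\mathcal S\mathcal V\). The vector \(w\) has the same annihilator as the whole \(K[t]\)-module \(KL\), so \(F\) is a direct summand. This means that \(X_{12}\in W\).

The kernel of \(\mathcal S\) on \(K\Lambda\) is \(\Hom_{K[t]}(KL_2,K[t]/(\varphi))\). It has dimension \(n-r\), because \(\varphi(X_2)=0\). Thus \(W\) has rank \((r-1)(n-r)\) over \(K_\infty\). For a linear form \(\xi\) on \(K_\infty^{n-r}\), we have \((X_1^iw)\otimes\xi\equiv w\otimes(\xi X_2^i)\pmod W\). So the maps \(w\otimes\xi\) span \(\mathcal V\) modulo \(W\), and by dimension they form a complement of \(W\).

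The lattice \(\Lambda\) contains \((\Lambda\cap W)\oplus(w\otimes\Hom_\Oa(L_2,\Oa))\). Since \(|w|\le R\), Hadamard's inequality gives
\[
 \covol\Lambda\ll\covol(\Lambda\cap W)/\covol L_2 .
\]
The map \(\mathcal S:\mathcal V/\Lambda\to W/(\Lambda\cap W)\) is a surjection of tori, so
\[
 \begin{aligned}
 \int_{\mathcal V/\Lambda}\#\{X_{12}\in\Lambda\cap W:\|X_{12}+\mathcal Su\|\le T\}\,du
 &=\frac{\covol\Lambda}{\covol(\Lambda\cap W)}\vol\{Y\in W:\|Y\|\le T\}\\
 &\ll T^{q(r-1)(n-r)}/\covol L_2 .
 \end{aligned}
\]
Insert this in \eqref{marked}, where \(\covol L=\covol L_1\covol L_2\). The factors \(\covol L_2\) cancel. Use \eqref{block} for \(L_1\), and use the induction hypothesis for \(L_2\), summed over the minimal polynomials of \(X_2\). This gives the bound
\[
 T^{qD_r}\tau^{\ell_1}\cdot T^{qD_{n-r}}\tau^{\ell-\ell_1}\cdot T^{q(r-1)(n-r)}
 =T^{q(D_n-n+r)}\tau^\ell .\qedhere
\]
\end{proof}

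\subsection{The asymptotic formula}
\begin{proof}[Proof of Theorem~\ref{main}]
Fix a compact neighborhood \(\mathcal U\) of \(1\) in \(G\). For a small fixed \(\varepsilon>0\) and large \(T\), the lattices \(\varepsilon\gamma\Oa^n\) with \(\gamma\in\mathcal U\) form a fixed subset of \(\mathcal G_n(1)\) of positive measure. Conjugation by \(\gamma\) identifies \(\mathcal E_f(\Oa^n)\) with \(\mathcal E_f(\varepsilon\gamma\Oa^n)\) and changes norms by a bounded factor. Apply Proposition~\ref{minpoly} with \(r<n\) and a constant multiple of \(T\). The noncyclic matrices then contribute
\[
 O(T^{q(D-1)}\tau^\ell)=o(S(T))
\]
to \(N_f^H(T)\). The asymptotic formula now follows from \eqref{cycliccount}, \eqref{volP} and the value of \(a_f\). Dividing it by the same formula for \(g\), which is a separation of itself, gives the ratio.
\end{proof}

\begin{example}
We check the normalizations for \(K=\Q\) and \(f=t^2\). Here \(\mu_f=1\), \(V_2=\zeta(2)\) and \(\vol P=1/2\). If \(hC_\infty h^{-1}\) has first column \((a,c)^t\), its other entries are \(-a^2/c\) and \(-a\), and \(dh=da\,dc/|c|\). The unit box therefore has \(\omega_\infty\)-measure \(\int_{-1}^12|c|^{-1/2}\,dc=8\). We obtain \(N_f^{H_\Box}(T)\sim24\pi^{-2}\,T\log T\), in agreement with the direct counts in \cite[Proposition 7.3]{LSZ} and \cite[Corollary 1.3]{AW}.
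\end{example}

\end{document}
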